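# Counting countable structures of a given age up to equimorphy: a proof of the Pouzet–Sauer–Thomassé conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pouzet, Sauer and Thomassé conjectured in 2006 that the countable structures with a given age fall into 1, ℵ₀, ℵ₁ or 2^ℵ₀ classes under mutual embeddability, and that there is just one class exactly when the age is cellular. We prove both statements for every finite relational language. We also show that the order property forces at least ℵ₁ classes, that the independence property forces 2^ℵ₀, and that the conjecture fails for infinite languages.

## 1. Introduction

The *age* of a relational structure is the class of finite structures that embed in it. Write N ≤ N′ if N embeds in N′, and N < N′ if moreover N′ does not embed in N. Two structures are *equimorphic* if each embeds in the other.

Let 𝔄 be the age of a countably infinite structure. Let Mod(𝔄) be the class of countable structures whose age is exactly 𝔄, and let ν(𝔄) be the number of equimorphy classes in Mod(𝔄).

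A countable structure is *cellular* if it can be partitioned into a finite set and finitely many infinite families of tuples, so that each permutation of the tuples of one family, extended by the identity, is an automorphism. An age is cellular if it is the age of such a structure.

**Conjecture** (Pouzet, Sauer and Thomassé, 2006; see [9, §8] and [1]). *In a finite relational language, ν(𝔄) ∈ {1, ℵ₀, ℵ₁, 2^ℵ₀}, and ν(𝔄) = 1 if and only if 𝔄 is cellular.*

### Previous results

Macpherson, Pouzet and Woodrow [12] solved the corresponding problem for isomorphism: a non-cellular age has 2^ℵ₀ pairwise non-isomorphic countable structures. Braunfeld and Laskowski [1] showed that these can be found inside a single equimorphy class, and listed the conjecture as open. Neither theorem produces two different equimorphy classes.

Laflamme, Pouzet, Sauer and Woodrow [9] note that the age of an infinite path gives ℵ₀ classes and that of an infinite chain gives ℵ₁ (see Laver [11]). They also note that equimorphy is an analytic equivalence relation on a Polish space. Burgess's theorem [2] therefore gives ν(𝔄) ≤ ℵ₁ or ν(𝔄) = 2^ℵ₀. The open part is the lower bound. To my knowledge it was not known even that every non-cellular age has two classes.

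### New results

The age 𝔄 has the *order property* if there is a quantifier-free formula φ(x,y), with x and y tuples, such that for each n some member of 𝔄 contains tuples a_i, e_j (i,j < n) with φ(a_i,e_j) ⇔ i ≤ j. The *independence property* is defined in the same way, with tuples a_i (i < n) and e_X (X ⊆ n) satisfying φ(a_i,e_X) ⇔ i ∈ X.

**Theorem 1.** *Let 𝔄 be the age of a countably infinite structure in a finite relational language.*

* *(a) If 𝔄 is not cellular, then Mod(𝔄) contains an infinite strictly increasing chain.*
* *(b) If 𝔄 has the order property, then Mod(𝔄) contains a strictly increasing chain of length ω₁.*
* *(c) If 𝔄 has the independence property, then there are N_X ∈ Mod(𝔄), for X ⊆ ω, such that N_X ≤ N_Y if and only if X ⊆ Y.*

**Corollary 2.** *The Pouzet–Sauer–Thomassé conjecture is true.*

*Proof.* For non-cellular ages, combine Theorem 1(a) with Burgess's theorem.

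The cellular case is standard. A cellular structure has an oligomorphic automorphism group. It is thus ℵ₀-categorical, and embeds every countable structure of the same age. An infinite substructure of a cellular structure is again cellular: regroup the tuples according to which coordinates survive. So every member of Mod(𝔄) is cellular and embeds every other member. ∎

Section 9 computes ν(𝔄) for all ages of cographs and gives counterexamples in infinite languages.

### Method

Inserting blocks along a chain is suggested by the work of Hahn, Pouzet and Woodrow on cographs [5]. They write a cograph as a sum of blocks over a labelled chain and pass to a minimal initial segment. They then insert blocks that leave the equimorphy type unchanged, but that every isomorphism must match along a tail.

Our argument has a similar shape, one level up. Our inserted blocks leave the *age* unchanged and are detected by *embeddings*. An arbitrary structure has no useful tree decomposition, so we obtain the sums from Ramsey theory. It also has no well-quasi-order to supply a minimal part. A similar role is played by Lemma 5, which minimises one finite set of types at a time.

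The division into cases by mutual algebraicity, and the use of indiscernible arrays, follow [1].

## 2. Preliminaries

Until Section 9, L is a finite relational language and M is a countably infinite L-structure of age 𝔄. All types are quantifier-free and include equality. We write u ≡_A v if the tuples u and v have the same type over A. Subsets are identified with induced substructures.

A subset of a structure is *full* if it has the same age as the whole structure. Since L is finite, every structure lying between M and an elementary extension of M has age 𝔄.

We use the following dichotomy of Laskowski and Terry [10, Theorems 2.1 and 6.1], in the form given in [1, §2].

**Fact 3.** *One of the following holds.*

* *(A) (M is mutually algebraic.) There are a finite set C ⊆ M and a finite set Θ of quantifier-free formulas with parameters in C with two properties. Each element of M occurs in a uniformly bounded number of solutions of each θ ∈ Θ. Each atomic L-formula is equivalent in M to a Boolean combination of members of Θ, applied to some of its variables.*
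* *(B) For some M′ ≽ M and some k there are infinitely many k-types over M′, each realised in an elementary extension of M′ by a tuple disjoint from M′.*

An *index structure* is a countable structure whose age is one of these three classes:

* finite chains;
* finite chains with an equivalence relation whose classes are intervals;
* finite linearly ordered graphs.

These are Ramsey classes, by Ramsey's theorem, [7, §6] and [13] respectively. The Ramsey property and compactness give the standard extraction of indiscernibles [14].

**Fact 4.** *Let J′ and J be index structures with the same age. Let (g′_j)_{j∈J′} be tuples of a fixed length in an elementary extension of M. Then a countable elementary extension of M contains tuples (g_j)_{j∈J} such that*

> *(I) if (j₁,…,j_n) and (k₁,…,k_n) have the same type in J, then g_{j₁}…g_{j_n} ≡_M g_{k₁}…g_{k_n}.*

*Moreover, a formula that holds of (g′_i,g′_j) for all pairs (i,j) of a given type in J′ holds of (g_i,g_j) for all pairs of that type in J.*

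## 3. The thinning lemma

**Lemma 5.** *Let W be a countable L-structure, P ⊆ W, and d ≥ 1. Suppose that for every finite A ⊆ W∖P, the tuples of length at most d from W∖P realise only finitely many types over A ∪ P. Let A₀ ⊆ W∖P be finite.*

*Then there are finite sets A₀ ⊆ A₁ ⊆ … ⊆ W∖P, with union K, such that K ∪ P is full in W and the following holds.*

> *(T) If B ⊆ K ∪ P is full, n < ω, and u is a tuple of length at most d from K∖A_n, then some tuple b from B ∩ K satisfies b ≡_{A_n∪P} u.*

*Proof.* List the age of W, up to isomorphism, as F₀, F₁, …, and put X_{−1} = W∖P.

Suppose A_n ⊆ X_{n−1} are given, with X_{n−1} ∪ P full. Consider the sets X such that A_n ⊆ X ⊆ X_{n−1} and X ∪ P is full. Choose X_n among them to minimise the number of types over A_n ∪ P of tuples of length at most d from X∖A_n. Then choose a finite A_{n+1} with A_n ⊆ A_{n+1} ⊆ X_n such that F_n embeds in A_{n+1} ∪ P.

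The set K ∪ P is full, and K ⊆ X_n for all n. If B ⊆ K ∪ P is full, then X = A_n ∪ (B ∩ K) was a candidate at stage n and is contained in X_n. By minimality, X∖A_n realises every type counted for X_n. This gives (T). ∎

## 4. Sums of blocks

A *block system* consists of an index structure J, tuples g_j = a_j e_j (j ∈ J) satisfying (I) in a countable elementary extension of M, and a quantifier-free formula φ(x,y). We require the tuples a_j to be pairwise disjoint. Let d be the length of g_j, and write E(i,j) for φ(a_i,e_j).

For S ⊆ J, let P(S) be the set of entries of the g_j with j ∈ S. Put P = P(J) and W = M ∪ P.

The hypothesis of Lemma 5 holds. Indeed, let r ≥ 2 bound the arities in L. Choose a finite J₀ ⊆ J containing a copy of each substructure of J of size at most r. By (I), for finite A ⊆ M, the type of a tuple from M over A ∪ P is determined by its type over the finite set A ∪ P(J₀).

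Apply Lemma 5 with A₀ = ∅, obtaining K = ⋃A_n ⊆ M∖P. Define the *sum over S* by

N(S) = K ∪ P(S).

By (I), an embedding ι: S → T between subsets of J induces an embedding ι_*: N(S) → N(T), which fixes K and sends g_j to g_{ι(j)}. Since K ∪ P has age 𝔄, it follows that **N(S) ∈ Mod(𝔄) whenever S is full in J.**

Now let f: N(S) → N(T) be an arbitrary embedding. Give each element of P(T) one *name* (t,p), where t ∈ T and the element is the p-th entry of g_t. For i, j ∈ S define:

* h(i): the tuple of indices t in the names of those entries of f(a_i) that lie in P, listed in order;
* H(j): the set of indices in the names of those entries of f(e_j) that lie in P, so that |H(j)| ≤ d;
* the *shape* of i: the record of which entries of f(a_i) lie in K, the numbers p in the names of the other entries, and the type of h(i) in J.

The number of possible shapes is at most a constant c depending only on d. The tuples f(a_i) are pairwise disjoint, so

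> (F) each t ∈ T occurs in h(i) for only finitely many i.

Say that i and i′ *match over* H ⊆ T if they have the same shape and corresponding entries of h(i) and h(i′) have the same type over H. The language of J is binary, so in that case h(i) ≡_H h(i′).

**Lemma 6.** *Let S_* ⊆ S be full in J, and let j, j′ ∈ S. For all but finitely many i ∈ S the following holds. If some i′ ∈ S matches i over H(j) ∪ H(j′) and satisfies j ≡_{S_*∪{i′}} j′, then E(i,j) ⇔ E(i,j′).*

*Proof.* Put e = f(e_j) and e′ = f(e_{j′}). Choose n so that all entries of e and e′ lie in A_n ∪ P. Discard the finitely many i for which f(a_i) meets A_n.

Let i be any other index, and let i′ be as in the statement. After reordering variables, write f(a_i) = uv with u from K∖A_n and v from P. Let v′ be the part of f(a_{i′}) in the positions of v.

The set B = f(N(S_*)) is full in K ∪ P. By (T) there is a tuple b from B ∩ K ⊆ M with

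(1) b ≡_{A_n∪P} u.

Since i and i′ match over H(j) ∪ H(j′), condition (I) gives

(2) v ≡_{M∪e∪e′} v′.

Condition (I) also shows that e_j and e_{j′} have the same type over N(S_*) ∪ a_{i′}. Applying f gives

(3) e ≡_{B∪v′} e′.

Using (1), (2), (3), (2), (1) in turn,

φ(uv,e) ⇔ φ(bv,e) ⇔ φ(bv′,e) ⇔ φ(bv′,e′) ⇔ φ(bv,e′) ⇔ φ(uv,e′).

As f is an embedding, the two ends are equivalent to E(i,j) and E(i,j′). ∎

## 5. Proof of Theorem 1(a) in case (B)

**The block system.** A k-type over M′ is determined by the instances it contains of finitely many atomic formulas φ(x,y). So for one such φ there is an infinite set Π₀ of the types in (B), any two of which disagree on some instance of φ.

Given an infinite Π_s ⊆ Π₀, choose e_s from M′ such that φ(x,e_s) splits Π_s into two nonempty parts. Let Π_{s+1} be an infinite part, and choose p_s in the other part. Passing to a subsequence and negating φ if necessary, we obtain

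φ(x,e_s) ∈ p_s, and ¬φ(x,e_s) ∈ p_t for all t > s.

Each finite part of p_s is realised in M′ away from any given finite set. By compactness, an elementary extension of M′ contains pairwise disjoint tuples a_{(s,n)} (s,n < ω) with a_{(s,n)} realising p_s. Put e_{(s,n)} = e_s.

Give J′ = ω × ω and J = (ω+ω) × ω the lexicographic order and the equivalence relation whose classes are the *rows* {s} × ω. Fact 4 yields a block system on J in which:

* E(i,j) holds if i and j are in the same row;
* E(i,j) fails if j is in an earlier row than i.

**The chain.** Put

S_* = {(s,n) : n ≤ s < ω},  S_k = S_* ∪ ({ω+q : q < k} × ω).

Thus S_* has finite rows of unbounded length, and S_k has k further infinite rows. The set S_* is full in J, so N(S₀) ⊆ N(S₁) ⊆ … all lie in Mod(𝔄). The following claim shows that this sequence has a strictly increasing subsequence.

**Claim.** *If N(S_{2l}) ≤ N(S_k), then l ≤ c(k+1)^d.*

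*Proof.* Fix an embedding. Put j_q = (ω+q, 0) for q < 2l, and H = ⋃_q H(j_q). Divide S_k into k+1 *regions*: the set S_* and the k infinite rows. Outside a finite set D ⊆ S_k, the type of an element over H depends only on its region.

For each t < l choose i_t in row ω+2t+1 so that h(i_t) avoids D and Lemma 6 applies to i_t for the pair (j_{2t+1}, j_{2t}). By (F), only finitely many choices are excluded.

If l > c(k+1)^d, then i_s and i_t match over H for some s ≠ t. Also j_{2t+1} and j_{2t} have the same type over S_* ∪ {i_s}. Lemma 6 gives E(i_t,j_{2t+1}) ⇔ E(i_t,j_{2t}). The left side is true and the right side is false, a contradiction. ∎

## 6. Proof of Theorem 1(a) in case (A)

Take C and Θ as in (A). Their properties persist in elementary extensions of M. Let w bound the number of variables of the members of Θ.

Call the set of entries of a solution of some θ ∈ Θ an *edge*. The edges form a hypergraph of bounded degree, with edges of size at most w. Distances and components refer to this hypergraph. A set Y is *connected* if, for each partition of Y into two nonempty parts, some edge contained in Y meets both parts.

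By (A), a bijection between two sets that preserves the members of Θ and their negations is an L-isomorphism. We call such a map a Θ-isomorphism.

If the components of M have bounded size, they fall into finitely many Θ-isomorphism types, and M is cellular. So their sizes are unbounded. As degrees are bounded, M contains arbitrarily long geodesics, and these can be taken arbitrarily far from any given finite set.

**Rays.** By compactness, an elementary extension of M contains an infinite geodesic x₀, x₁, … at infinite distance from M. Choose edges Z_n ⊇ {x_n,x_{n+1}}, and call R = ⋃Z_n a *ray*.

Every point of Z_n has distance n or n+1 from x₀. Hence each point lies in at most two of the Z_n, and R has at most 2w points at each distance from x₀. An infinite connected subset of R contains a point at every sufficiently large distance. Therefore

> (R) a ray contains at most 2w pairwise disjoint infinite connected sets.

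Every first-order property over C of a finite part of R is realised in M arbitrarily far from any given finite set. By compactness again, an elementary extension of M contains Θ-isomorphic copies R₀, R₁, … of R, lying in distinct components that do not meet M.

**The chain.** Put P = ⋃R_i and W = M ∪ P. No edge meets both M and P. So for finite A ⊆ M, the L-type of a tuple from M over A ∪ P is determined by its Θ-type over A. Apply Lemma 5 with d = w and A₀ = C, obtaining K = ⋃A_n.

Let R_i[n] be the copy of Z₀ ∪ … ∪ Z_n in R_i, and put

N₀ = K ∪ ⋃_{i<ω} R_{2i+1}[i],  N_k = N₀ ∪ ⋃_{i<k} R_{2i}.

Each finite subset of K ∪ P is Θ-isomorphic to a subset of N₀. Hence N₀ ⊆ N₁ ⊆ … all lie in Mod(𝔄). It suffices to prove the following.

**Claim.** *If N_l ≤ N_k, then l ≤ 2wk.*

*Proof.* Let f: N_l → N_k be an L-embedding. It need not fix C, so it need not preserve edges. Consider one of the rays R_{2i} with i < l, and write Z_n for its defining edges. Let z_n be a solution of some θ_n ∈ Θ whose set of entries is Z_n.

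*Step 1: f(Z_n) is connected for all but finitely many n.*

Suppose not. For infinitely many n we can split z_n into disjoint nonempty subtuples y_n, y′_n so that no edge inside f(Z_n) meets both f(y_n) and f(y′_n). Pass to an infinite set of such n on which θ_n = θ, the splitting of the coordinates, and the Θ-type of f(z_n) are constant. Since degrees are bounded, we may also assume that the sets f(C) and f(Z_n) are pairwise at distance greater than 1.

For n ≠ m in this set, the map

f(C) f(y_n) f(y′_n) ↦ f(C) f(y_n) f(y′_m)

is a Θ-isomorphism, because on each side every edge lies within one of the three parts. It is therefore an L-isomorphism. Pulling back by f gives y_n y′_n ≡_C y_n y′_m, so θ(y_n y′_m) holds. Fixing n and varying m contradicts the bound on degrees.

Consequently, for some n₀, the set Y = ⋃_{m≥n₀} f(Z_m) is infinite and connected. It lies either in K or in one of the k whole rays of N_k.

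*Step 2: Y does not lie in K.*

Suppose it does. Choose n so that A_n meets Y and f(C) ⊆ A_n ∪ P. Consecutive sets f(Z_m) overlap and A_n is finite. So for some m ≥ n₀ the set f(Z_m) meets both A_n and K∖A_n. Write f(z_m) = vu, with v from A_n and u from K∖A_n.

Apply (T) to the full set f(N₀). It gives a tuple b from f(N₀) with vb ≡_{f(C)} vu. Then f⁻¹(v)f⁻¹(b) satisfies θ_m. This is an edge meeting both R_{2i} and N₀, which is impossible.

Thus the l rays give l pairwise disjoint infinite connected sets, each inside one of k rays. By (R), l ≤ 2wk. ∎

This completes the proof of Theorem 1(a), and hence of Corollary 2.

## 7. Proof of Theorem 1(b)

By compactness, an elementary extension of M contains tuples a_i, e_j (i,j < ω) with φ(a_i,e_j) ⇔ i ≤ j. Pass to a subsequence on which each coordinate of a_i is constant or injective. Move the constant coordinates into the e_j, and pass to a further subsequence on which the a_i are pairwise disjoint. Fact 4 gives a block system on J = (ℚ,<) with E(i,j) ⇔ i ≤ j.

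For an infinite countable ordinal α, let N(α) be the sum over a subset of ℚ of type α, which we identify with α. Then N(α) ∈ Mod(𝔄), and N(α) ≤ N(β) whenever α ≤ β.

**Lemma 7.** *N(ℚ) does not embed in N(α).*

*Proof.* Suppose it does, and let S_* be the set of negative rationals. For each positive irrational x, choose a sequence I_x of distinct rationals converging to x. By (F) and the well-ordering of α, we may assume that along I_x the shape is constant and each coordinate of h(i) is strictly increasing. Let δ_p(x) ≤ α be the supremum of the p-th coordinate.

There are only countably many possibilities for the shape and the tuple (δ_p(x))_p. So these data agree for some x ≠ y. Choose rationals 0 < j′ < x < j with y ∉ [j′,j], and put H = H(j) ∪ H(j′).

Take sufficiently late terms i of I_x and i′ of I_y. The p-th entries of h(i) and h(i′) lie below δ_p(x), and above every element of H that is below δ_p(x). Hence i and i′ match over H. Also j′ < i < j and i′ ∉ [j′,j], so j ≡_{S_*∪{i′}} j′. Lemma 6 gives E(i,j) ⇔ E(i,j′), which is false. ∎

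The next lemma is an instance of the usual argument for the undefinability of well-order.

**Lemma 8.** *If a countable structure U embeds N(β) for every infinite β < ω₁, then U embeds N(ℚ).*

*Proof.* Write ℚ as an increasing union of sets Q_n with |Q_n| = n, and put D_n = A_n ∪ P(Q_n). Call a map π: D_n → U *good* if for each γ < ω₁ there are an ordinal β, an embedding f: N(β) → U and an increasing map ι: Q_n → β such that:

* π is the restriction of f∘ι_* to D_n;
* each of the n+1 intervals into which ι(Q_n) cuts β has order type at least γ.

The empty map on D₀ is good by hypothesis. Let π be good on D_n. For each γ, take a witness for γ+1+γ and extend ι to Q_{n+1}, keeping all intervals of type at least γ. This gives an extension π_γ of π to D_{n+1}.

There are only countably many maps D_{n+1} → U. One of them equals π_γ for unboundedly many γ, and it is good. The union of an increasing sequence of good maps embeds N(ℚ) in U. ∎

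By Lemmas 7 and 8, for each α there is a countable β > α with N(α) < N(β). Iterating, and taking suprema at limit stages, gives a strictly increasing chain of length ω₁. ∎

## 8. Proof of Theorem 1(c)

Let J be the Fraïssé limit of the finite ordered graphs. It embeds every countable ordered graph.

By compactness there are tuples a_i (i < ω) and e_X (X ⊆ ω) with φ(a_i,e_X) ⇔ i ∈ X. As in Section 7, we may take the a_i pairwise disjoint. Reindex them by J, and let e_j correspond to the neighbourhood of j. Fact 4 gives a block system on J in which E is adjacency.

A *bigraph of order n* is a set G ⊆ [n] × [n], viewed as a bipartite graph with n left and n right vertices. Define an ordered graph Ĝ as follows. It consists of vertices j₀ < j₁ < … < j_n, followed by consecutive copies I₁, …, I_n of ω. Each vertex of I_t is joined to j_q when (t,q) ∈ G, and there are no other edges. In particular j₀ is isolated.

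We shall show that an unwanted embedding gives a short description of G. A *code of order n* consists of:

1. a chain H = {1,…,|H|} with |H| ≤ 2dn, and subsets H₀, …, H_n of size at most d;
2. a bipartite graph Γ with left side [dn], right side H, and at most 4dn edges;
3. for each t ∈ [n], a shape and, for each of the at most d index entries prescribed by that shape, a cut of H and a left vertex of Γ;
4. for each q ∈ [n], a union U_q of classes of the following equivalence relation ∼_q on [n].

Here s ∼_q t means that s and t have the same shape and that, for corresponding entries, the cuts and the Γ-neighbourhoods agree on H₀ ∪ H_q. The code *describes* the bigraph {(t,q) : t ∈ U_q}.

Each of items 1–3 has n^{O(n)} possibilities. The number of ∼_q-classes is bounded in terms of d, so item 4 has 2^{O(n)} possibilities. Thus only n^{O(n)} bigraphs of order n have codes, where the constants depend only on d.

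For each g there is ε > 0 such that, for all large n, some bigraph of order n has at least n^{1+ε} edges and no cycle of length at most g. This is Erdős's deletion argument [3]. For large n, its 2^{n^{1+ε}} or more subgraphs cannot all have codes. So we can choose bigraphs G₀, G₁, …, of increasing orders n₀, n₁, …, such that:

* (i) n_m is at least the total number of edges of G₀, …, G_{m−1};
* (ii) for m′ > m, the bigraph G_{m′} has no cycle of length at most 3dn_m;
* (iii) no G_m has a code.

Let S_* consist of all finite ordered graphs placed one after another in type ω, with no edges between them. Place Ĝ₀, Ĝ₁, … after S_*, adding no edges, and regard the result as a subset of J. For X ⊆ ω put

S_X = S_* ∪ ⋃_{m∈X} Ĝ_m,  N_X = N(S_X).

Then N_X ∈ Mod(𝔄), and X ⊆ Y implies N_X ≤ N_Y.

Conversely, suppose that N_X embeds in N_Y and that m ∈ X∖Y. We construct a code for G_m, contradicting (iii). Write n = n_m, and let j_q and I_t refer to Ĝ_m. Put H_q = H(j_q) and H = H₀ ∪ … ∪ H_n. Then |H| ≤ d(n+1) ≤ 2dn, which gives item 1.

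Using (F), choose i_t ∈ I_t so that:

* Lemma 6 applies to i_t for all pairs (j_q,j₀);
* no entry of h(i_t) lies in H, or is adjacent to a vertex of H that has finite degree in S_Y.

The only vertices of infinite degree in S_Y are right vertices of the bigraphs G_{m′} with m′ ∈ Y. So the neighbourhood in H of an entry of h(i_t) is either empty, or the trace on H of the neighbourhood of a left vertex of some G_{m′} with m′ ≠ m.

Let Γ be the bipartite graph formed by these left vertices and H. Pad its left side to size dn with isolated vertices, which represent the empty neighbourhoods. By (i), at most n edges of Γ come from indices m′ < m. As Γ has at most 3dn vertices, (ii) shows that its other edges form a forest. So Γ has at most 4dn edges. With the shapes of the i_t and the cuts of the entries of h(i_t), this gives items 2 and 3.

Now s ∼_q t implies that i_s and i_t match over H₀ ∪ H_q. Suppose also that (s,q) ∉ G_m. Then j_q ≡_{S_*∪{i_s}} j₀, so Lemma 6 gives E(i_t,j_q) ⇔ E(i_t,j₀). Since j₀ is isolated, (t,q) ∉ G_m.

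Hence U_q = {t : (t,q) ∈ G_m} is a union of ∼_q-classes. This gives item 4, so G_m has a code, a contradiction. ∎

## 9. Cographs and infinite languages

For the class studied in [5], the lower bounds of Theorem 1 are exact.

**Corollary 9.** *Let 𝔄 be the age of an infinite cograph. Then ν(𝔄) is 1 if 𝔄 is cellular, ℵ₁ if 𝔄 has the order property, and ℵ₀ otherwise.*

*Proof.* Only the upper bounds remain. Countable cographs are well-quasi-ordered by embeddability (Thomassé [15]).

If ν(𝔄) > ℵ₁, Burgess's theorem gives a Cantor set of pairwise non-equimorphic cographs. Order it lexicographically, and colour each pair according to whether the first embeds in the second, the second in the first, or neither. These colours have the Baire property, so Galvin's theorem [4; 6, Theorem 19.7] gives a homogeneous Cantor set. It contains an infinite antichain or an infinite descending chain, a contradiction.

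Now suppose 𝔄 lacks the order property. By [5, Appendix], a cograph is the set of leaves of a meet-tree whose inner nodes are labelled 0 or 1, with two leaves adjacent when their meet has label 1. Each inner node is a meet of two leaves, and between comparable nodes with equal labels lies a node with the other label.

A long chain in this tree therefore gives a long chain t₁ < t₂ < … with alternating labels. Leaves x_i with x_i ∧ t_{i+1} = t_i then give a long instance of the order property. So the trees of the members of Mod(𝔄) have bounded height.

It remains to show, by induction, that each finite height gives countably many classes. A cograph of positive finite height is a direct or complete sum of a countable family of cographs of smaller height. The classes of the latter form a countable well-quasi-order Q.

Let D be the set of elements of Q lying below infinitely many members of the family. All but finitely many members lie in D, since every infinite sequence in Q has an increasing subsequence. By a greedy matching of summands, the equimorphy class of the sum is determined by the kind of sum, the set D, and the finite multiset of members outside D. Finally, D is determined by the finitely many minimal elements of its complement. So there are countably many possibilities. ∎

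The finiteness of the language cannot be dropped from Corollary 2.

**Proposition 10.** *For every k ≥ 1 there is an age 𝔄 in a countable relational language with ν(𝔄) = k+1.*

*Proof.* For 0 ≤ l ≤ k, let M_l be the chain ω+l with relations R_n (n < ω), where R_n(x₀,…,x_k) means n = x₀ < x₁ < … < x_k. In any finite subset, the top l points can be replaced by large integers. So all the M_l have the same age 𝔄.

Let N have age 𝔄. By inspecting finite substructures, we see that N is a chain in which each element with at least k elements above it is a first coordinate of a unique R_n. That relation then holds for every increasing choice of the k later coordinates. The numbers n increase strictly along N, and every n occurs. At most k elements remain, and they form a final segment. Hence N is isomorphic to some M_l.

An embedding of M_l in M_{l′} fixes each integer, so one exists exactly when l ≤ l′. ∎

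These examples have infinitely many isomorphism types of substructures of size k+1. We make no claim about infinite languages in which there are finitely many types of each finite size.
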